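\documentclass{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cl}{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{The Tur\'an density of long even rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ring $Z_\ell$ is the $3$-uniform hypergraph consisting of $\ell$ disjoint pairs in cyclic order, where each pair forms an edge with both vertices of the next one. DeBiasio and Jiang asked for the Tur\'an density of $Z_\ell$. For $\ell=2$ this is Tur\'an's tetrahedron problem, whose conjectured answer is $5/9$. We prove that the Tur\'an density of $Z_\ell$ equals $5/9$ for every even $\ell\ge 10^5$ which is not divisible by~$3$. The proof is elementary and uses no computer calculations.
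\end{abstract}

\section{Introduction}

A \emph{$3$-graph} $H$ consists of a set of vertices and a set of triples of vertices, called edges. The \emph{neighbourhood} $N(P)$ of a pair $P$ of vertices is the set of all $x$ for which $P\cup\{x\}$ is an edge. The \emph{link} $L(x)$ of a vertex $x$ is the graph formed by all pairs $P$ with $x\in N(P)$. Given a $3$-graph $F$, let $\mathrm{ex}(n,F)$ be the largest number of edges in a $3$-graph on $n$ vertices with no copy of $F$. The \emph{Tur\'an density} $\pi(F)$ is the limit of $\mathrm{ex}(n,F)/\binom n3$.

The best known question about these densities goes back to Tur\'an~\cite{Turan}. It concerns the \emph{tetrahedron} $K_4^{(3)}$, the complete $3$-graph on four vertices.

\begin{conj}[Tur\'an]\label{conj:turan}
$\pi(K_4^{(3)})=5/9$.
\end{conj}

The value $5/9$ is the density of the following $3$-graph $T_n$. Split $n$ vertices into almost equal classes $V_0,V_1,V_2$, indexed modulo~$3$. Take as edges all triples meeting every class, and all triples with two vertices in some $V_i$ and one in $V_{i+1}$.

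The best upper bound that we know of is $\pi(K_4^{(3)})\le 0.5615$, due to Baber~\cite{Baber}. Razborov~\cite{Razborov} obtained the bound $5/9$ under the extra assumption that no four vertices span exactly one edge. Baber and Talbot~\cite{BT} found other small $3$-graphs and families whose Tur\'an density is $5/9$. All these results use flag algebra computations. See~\cite{Keevash} for further background.

The tetrahedron is the first member of a natural sequence of $3$-graphs. For $\ell\ge 2$, the \emph{ring} (or \emph{zycle}) $Z_\ell$ consists of disjoint pairs $P_1,\dots,P_\ell$ together with all edges $P_i\cup\{x\}$, where $x\in P_{i+1}$ and $P_{\ell+1}:=P_1$. So $Z_2=K_4^{(3)}$. DeBiasio and Jiang~\cite{DJ} introduced rings in their work on the Fano plane. They showed that the family of all rings has Tur\'an density $1/2$, and asked what happens for a single ring.

\begin{prob}[DeBiasio, Jiang]\label{prob:DJ}
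Determine $\pi(Z_\ell)$ for fixed $\ell$.
\end{prob}

They posed the same problem for the codegree Tur\'an density. That version was studied by Piga and Sch\"ulke~\cite{PS}, and Wang and Xue~\cite{WX} recently solved it for all $\ell\ge 4$.

If $\ell$ is even then $Z_\ell$ lies in a blow-up of the tetrahedron, and so $\pi(Z_\ell)\le\pi(K_4^{(3)})$. On the other hand, it is an easy observation that the length of every ring in $T_n$ is a multiple of~$3$ (see Proposition~\ref{prop:lower}). Thus for $\ell\equiv\pm2\pmod 6$ we have
\[
5/9\le\pi(Z_\ell)\le\pi(K_4^{(3)})\le 0.5615,
\]
and as far as we know no better bounds were available. Conjecture~\ref{conj:turan} predicts that the lower bound is the truth. We prove this prediction, and so solve Problem~\ref{prob:DJ}, for all large $\ell$ in these two residue classes.

\begin{thm}\label{thm:main}
Let $\ell\ge 10^5$ be even. Then $\pi(Z_\ell)\le 5/9$. If moreover $3$ does not divide $\ell$, then $\pi(Z_\ell)=5/9$.
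\end{thm}

Here is a sketch of the argument. As in~\cite{DJ}, we view rings as closed walks in a digraph whose vertices are pairs, and in which large links force large indegrees. If there is no closed walk of length $\ell$, then a large part of this digraph is periodic, with some period $q\ge3$. This gives a $q$-edge-coloured graph on the vertex set of our $3$-graph. For $T_n$ it is a complete tripartite graph in which every triangle has three colours. We show that if all links have density above $5/9$, then the coloured graph has no triangle at all. But we also show that each of its edges has an endvertex of large degree in a prescribed colour. These two properties turn out to be incompatible.

Several questions remain. Theorem~\ref{thm:main} says nothing about odd $\ell$, and for multiples of~$6$ it gives only an upper bound. We have not tried to optimise the constant $10^5$, but some lower bound on $\ell$ is essential to our method. It would be particularly interesting to decide whether $\pi(Z_4)=5/9$, as this statement lies between our result for $4\mid\ell$ and Conjecture~\ref{conj:turan}. One may also ask whether, for $\ell$ as in the second part of Theorem~\ref{thm:main} and large $n$, the number $\mathrm{ex}(n,Z_\ell)$ is exactly the number of edges of~$T_n$.

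\section{Proof of Theorem~\ref{thm:main}}

We identify a graph with its set of edges, which we call \emph{pairs}. The \emph{density} of a graph $G$ on an $n$-element vertex set is $\|G\|:=2|G|/n^2$. With this normalisation, the theorems of Mantel and Tur\'an give $\|G\|\le 1/2$ if $G$ is triangle-free and $\|G\|\le 2/3$ if $G$ is $K_4$-free, for every~$n$.

The \emph{pair digraph} of a $3$-graph $H$ has all pairs of vertices of $H$ as its vertices. It has an arc from $P$ to $Q$ whenever $Q\subseteq N(P)$. All walks in digraphs are directed and may repeat vertices and arcs. The following standard lemma allows us to look for closed walks instead of rings.

\begin{lem}\label{lem:blowup}
Let $\ell\ge2$ and $\alpha>0$. Suppose that every $3$-graph on $n$ vertices whose pair digraph has no closed walk of length $\ell$ has at most $(\alpha+o(1))\binom n3$ edges. Then $\pi(Z_\ell)\le\alpha$.
\end{lem}

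\begin{proof}
Let $\mathcal F$ be the finite family of $3$-graphs on at most $2\ell$ vertices whose pair digraph has a closed walk of length $\ell$. By assumption, $\mathcal F$ has Tur\'an density at most $\alpha$. Replace each vertex of each member of $\mathcal F$ by $2\ell$ copies. By supersaturation, this does not change the Tur\'an density of the family (see~\cite[Section~2]{Keevash}). Each of the resulting $3$-graphs contains $Z_\ell$, since we can follow the closed walk and use new copies at every step.
\end{proof}

Until Lemma~\ref{lem:summary} we work towards a contradiction under the following assumption.
\begin{equation}\tag{$*$}
\parbox{0.85\textwidth}{\sl The number $\ell\ge10^5$ is even, $H$ is a $3$-graph on a set $V$ of $n\ge1$ vertices with $\|L(x)\|>5/9$ for all $x\in V$, and the pair digraph $D$ of $H$ has no closed walk of length $\ell$.}
\end{equation}
The inneighbourhood of a pair $xy$ in $D$ is $L(x)\cap L(y)$, which has density greater than $1/9$. So every vertex of $D$ has more than $|V(D)|/9$ inneighbours.

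Our first step is to find the periodic part of $D$. We do this by closing up walks with short return walks and combining the resulting lengths by a greatest common divisor argument. This technique was used for oriented graphs by K\"uhn, Osthus and Piguet~\cite{KOP} (see also~\cite{WX}). Colourings of pairs play a similar role in the work of Kam\v{c}ev, Letzter and Pokrovskiy~\cite{KLP} on tight cycles. Since we have no control over the outdegrees in $D$, we obtain a colouring only up to bounded depth.

\begin{lem}\label{lem:colouring}
There are an integer $q\ge3$, non-empty graphs $S_0\subseteq S_1\subseteq\dots\subseteq S_{14}$ on $V$ and a colouring $c:S_{14}\to\mathbb Z_q$ such that for all $t\le13$ and all pairs $P,Q$,
\begin{equation}\label{eq:rule}
\text{if } Q\in S_t \text{ and } Q\subseteq N(P), \text{ then } P\in S_{t+1} \text{ and } c(P)=c(Q)-1.
\end{equation}
\end{lem}

\begin{proof}
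Choose $19$ vertices of $D$ independently and uniformly at random. A given vertex has no inneighbour among them with probability less than $(8/9)^{19}<1/9$. So there is a set $T\subseteq V(D)$ with $|T|\le19$ such that fewer than $|V(D)|/9$ vertices have no inneighbour in $T$. Every vertex has an inneighbour outside this exceptional set. Hence every vertex of $D$ is the end of a walk of length $2$ which starts in~$T$.

Define a digraph $A$ on $T$ by joining $X$ to $Y$ if $D$ has a walk of length at most $16$ from $X$ to $Y$. Choose a strong component of $A$ which no arc enters from outside, and let $Z$ be a vertex in it. Let $S_t$ be the set of all pairs from which there is a walk of length at most $t$ to $Z$ in~$D$.

Consider any $P\in S_{14}$. Some $X\in T$ has a walk of length $2$ to $P$, and thus a walk of length at most $16$ to $Z$. So $X$ lies in our strong component, and $A$ has a path with at most $18$ arcs from $Z$ to $X$. Therefore $D$ has a walk from $Z$ to $P$ of some length $r(P)$ with $2\le r(P)\le18\cdot16+2=290$.

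Let $\Lambda$ be the set of all $m$ with $1\le m\le304$ for which $D$ has a closed walk of length $m$ through $Z$. Then $r(Z)\in\Lambda$. Let $q$ be the greatest common divisor of $\Lambda$. If $P$ has a walk of length $t\le14$ to $Z$, then $t+r(P)\in\Lambda$. So $c(P):=-t \bmod q$ does not depend on the choice of this walk, and \eqref{eq:rule} holds.

It remains to check that $q\ge3$. As $\ell$ is even, it is enough to show that $q$ does not divide $\ell$. Suppose that it does, and fix $a\in\Lambda$. The subgroup of $\mathbb Z_a$ generated by $\Lambda$ consists of the multiples of $q$. Each of its elements is a sum of fewer than $a$ members of $\Lambda$, with repetitions allowed, because a shortest such sum has distinct partial sums modulo $a$. So $\ell$ is congruent modulo $a$ to a sum of members of $\Lambda$ which is less than $304^2<\ell$. Adding copies of $a$, we can write $\ell$ itself as a sum of members of $\Lambda$. Concatenating the corresponding closed walks at $Z$ contradicts~$(*)$.
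\end{proof}

Fix $q$, $c$ and $S_0,\dots,S_{14}$ as in Lemma~\ref{lem:colouring}. Write $s(t):=\|S_t\|$, and let $s_j(t)$ be the density of the graph formed by the pairs of colour $j$ in $S_t$. Note that by~\eqref{eq:rule}, no neighbourhood $N(P)$ contains two pairs of $S_{13}$ with different colours. This leads to the following inequality.

\begin{lem}\label{lem:clique}
Let $t\le13$ and let $K$ be the vertex set of a clique in $S_t$. For each colour $j$, let $\omega_j\ge1$ be the largest size of a subset of $K$ all of whose pairs have colour $j$. Then
\[
\frac59|K|<1+\sum_{j\in\mathbb Z_q}(\omega_j-1)\,s_{j-1}(t+1).
\]
\end{lem}

\begin{proof}
Summing over all pairs $P$ of vertices, we have
\begin{equation}\label{eq:double}
\frac59|K|<\sum_{x\in K}\|L(x)\|=\frac2{n^2}\sum_P|N(P)\cap K|.
\end{equation}
Suppose that $|N(P)\cap K|\ge2$. Then by~\eqref{eq:rule} all pairs in $N(P)\cap K$ have the same colour $j$, and $P$ is a pair of colour $j-1$ in $S_{t+1}$. In this case $|N(P)\cap K|\le1+(\omega_j-1)$. Every other pair $P$ contributes at most $1$ to the last sum in~\eqref{eq:double}.
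\end{proof}

Taking $|K|=2,3,4$ gives the next corollary. For (iv), note that if all $\omega_j\le2$ then the right hand side in Lemma~\ref{lem:clique} is at most $2<20/9$.

\begin{cor}\label{cor:clique}
Let $t\le13$.
\begin{itemize}
\item[{\rm(i)}] If $S_t$ contains a pair of colour $j$, then $s_{j-1}(t+1)>1/9$.
\item[{\rm(ii)}] If $S_t$ contains a monochromatic triangle of colour $j$, then $s_{j-1}(t+1)>1/3$.
\item[{\rm(iii)}] If $S_t$ contains a triangle with exactly two colours $j$ and $j'$, then $s_{j-1}(t+1)+s_{j'-1}(t+1)>2/3$.
\item[{\rm(iv)}] Every $K_4$ in $S_t$ contains a monochromatic triangle.
\end{itemize}
\end{cor}

Starting from a pair in $S_0$ and applying (i) repeatedly, we see that $S_t$ has at least $\min\{t,q\}$ colour classes of density greater than $1/9$. Since $s(9)\le1$, it follows that $q\le8$, and that
\begin{equation}\label{eq:ninth}
s_j(t)>1/9\quad\text{for all } j\in\mathbb Z_q \text{ and all } q\le t\le14.
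\end{equation}

We now rule out triangles, in two stages. The first stage is the one which fails for $T_n$, where the graph $G$ in the proof below has density just under~$2/3$.

\begin{lem}\label{lem:mono}
Every triangle in $S_9$ is monochromatic.
\end{lem}

\begin{proof}
We show that a triangle which is not monochromatic gives rise to another one, of a special form.

\begin{cl}
Let $t\le12$ and let $xyz$ be a triangle in $S_t$ which is not monochromatic. Then there is a colour $a$ such that $a+1$ appears on $xyz$, the graph $S_{t+1}$ contains a monochromatic triangle of colour $a$, and $S_{t+2}$ contains a triangle with colours $a-1,a-1,a$.
\end{cl}

To see this, let $G$ consist of all pairs which lie in at least two of the links $L(x)$, $L(y)$, $L(z)$. By~\eqref{eq:rule} we have $G\subseteq S_{t+1}$, and no pair lies in all three links. Hence
\[
\|G\|\ge\|L(x)\|+\|L(y)\|+\|L(z)\|-1>2/3.
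\]
So $G$ contains a $K_4$. By Corollary~\ref{cor:clique}(iv), $G$ contains a monochromatic triangle $uvw$. Let $a$ be its colour. The neighbourhood of each of the pairs $uv$, $vw$, $uw$ contains a side of $xyz$, and this side has colour $a+1$. At most two sides of $xyz$ have this colour, so they have a common vertex, say $x$. Thus $uv,vw,uw\in L(x)$. This means that $vw\subseteq N(xu)$ and $uw\subseteq N(xv)$. By~\eqref{eq:rule}, both $xu$ and $xv$ are pairs of colour $a-1$ in $S_{t+2}$. The triangle $xuv$ is as required in the claim.

Now suppose that some triangle in $S_9$ is not monochromatic. The claim gives a colour $a$ and a triangle in $S_{11}$ with colours $a-1,a-1,a$. Applying the claim to this triangle gives a colour $b\in\{a-2,a-1\}$ and a triangle in $S_{13}$ with colours $b-1,b-1,b$. Moreover, $S_{13}$ contains monochromatic triangles of colours $a$ and $b$. Put $\sigma_j:=s_{j-1}(14)$. Then Corollary~\ref{cor:clique}(ii) and~(iii) yield
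\[
\sigma_a>\tfrac13,\qquad\sigma_b>\tfrac13,\qquad\sigma_a+\sigma_{a-1}>\tfrac23,\qquad\sigma_b+\sigma_{b-1}>\tfrac23.
\]
If $b=a-2$, add the second and third inequalities. If $b=a-1$, add the first and fourth. Either way $\sigma_a+\sigma_{a-1}+\sigma_{a-2}>1$. This is impossible, since $q\ge3$ and so these are the densities of three disjoint graphs.
\end{proof}

For the second stage we use two well known estimates. If a graph on $n$ vertices has density $s$ and contains $m$ triangles, then
\begin{equation}\label{eq:triangles}
s(2s-1)\le 6m/n^3\le s^{3/2}.
\end{equation}
The lower bound is due to Goodman~\cite{Goodman}. The upper bound holds because the eigenvalues $\lambda_i$ of the graph satisfy $6m=\sum\lambda_i^3\le(\sum\lambda_i^2)^{3/2}$.

\begin{lem}\label{lem:free}
The graph $S_7$ is triangle-free. In particular, $q\in\{3,4\}$.
\end{lem}

\begin{proof}
For $t\in\{7,8,9\}$, let $C_t$ be the set of colours of the triangles in $S_t$. These triangles are monochromatic by Lemma~\ref{lem:mono}. We have $C_7\subseteq C_8\subseteq C_9$, and $|C_9|\le2$ by Corollary~\ref{cor:clique}(ii). Suppose that $C_7\ne\emptyset$. Then $C_{t-1}=C_t$ for some $t\in\{8,9\}$. Put $s:=s(t)$, $y:=s-4/9$ and $\beta:=|C_t|\in\{1,2\}$.

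For each $a\in C_t=C_{t-1}$ we have $s_{a-1}(t)>1/3$ by Corollary~\ref{cor:clique}(ii), and $s_{a-2}(t)>1/9$ by~\eqref{eq:ninth}. Hence $s_a(t)<y$. Applying the lower bound in~\eqref{eq:triangles} to $S_t$ and the upper bound to its colour classes, we obtain
\begin{equation}\label{eq:beta}
s(2s-1)\le\beta y^{3/2}.
\end{equation}
On the other hand, $S_t$ has at least three colour classes. All of them have density above $1/9$, and at least $\beta$ of them have density above $1/3$. If $\beta=1$ then $y>1/9$, and so $2s-1=2y-1/9>y$. If $\beta=2$ then $y>1/3$, and so $2s-1>5y/3$. Moreover $s=y+4/9\ge\frac43\sqrt y$. Thus $s(2s-1)$ exceeds $\frac43y^{3/2}$ in the first case and $\frac{20}9y^{3/2}$ in the second. This contradicts~\eqref{eq:beta}.

So $S_7$ is triangle-free and $s(7)\le1/2$. Since $S_7$ has at least $\min\{7,q\}$ colour classes of density above $1/9$, we have $q\le4$.
\end{proof}

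To exclude the two remaining periods we need information about degrees. For $x\in V$, let $\Gamma(x)$ be the neighbourhood of $x$ in $S_6$, and let $\Gamma_j(x)$ be the set of those $u\in\Gamma(x)$ with $c(xu)=j$. Put $\gamma(x):=|\Gamma(x)|/n$ and $\gamma_j(x):=|\Gamma_j(x)|/n$.

\begin{lem}\label{lem:degrees}
If $xy\in S_4$ has colour $i$, then $\gamma_{i-2}(x)^2+\gamma_{i-2}(y)^2>1/9$.
\end{lem}

\begin{proof}
Let $G:=L(x)\cap L(y)$. By~\eqref{eq:rule}, $G$ consists of pairs of colour $i-1$ in $S_5$. Let $U$ be the set of all $(u,w)\in V^2$ such that either $u=w$ or $uw\notin L(x)\cup L(y)$. Then
\[
|U|/n^2=1-\|L(x)\|-\|L(y)\|+\|G\|<\|G\|-1/9.
\]
Let $W$ be the set of all $(u,w)\in V^2$ such that $u$ and $w$ have a common neighbour in $G$, where we allow $u=w$. Write $d(u)$ for the degree of $u$ in $G$. If $uv\in G$, then $W$ has at least $d(v)$ members with first coordinate $u$. Averaging over the neighbours $v$ of each non-isolated vertex $u$, we get
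\[
|W|\ge\sum_{u:\,d(u)>0}\frac1{d(u)}\sum_{v:\,uv\in G}d(v)=\sum_{uv\in G}\left(\frac{d(v)}{d(u)}+\frac{d(u)}{d(v)}\right)\ge2|G|=\|G\|n^2.
\]
Hence $|W\setminus U|>n^2/9$.

Consider any $(u,w)\in W\setminus U$, and let $v$ be a common neighbour of $u$ and $w$ in $G$. The pair $uw$ lies in one of the two links, say in $L(x)$. Then $uvw$ is a triangle in $L(x)$, so $vw\subseteq N(xu)$ and $uv\subseteq N(xw)$. Since $uv,vw\in G$, it follows from~\eqref{eq:rule} that $u,w\in\Gamma_{i-2}(x)$. We have shown that
\[
W\setminus U\subseteq\big(\Gamma_{i-2}(x)\times\Gamma_{i-2}(x)\big)\cup\big(\Gamma_{i-2}(y)\times\Gamma_{i-2}(y)\big),
\]
and the lemma follows.
\end{proof}

\begin{lem}\label{lem:three}
$q\ne3$.
\end{lem}

\begin{proof}
Suppose that $q=3$. We will use the fact that all $a,b,d\ge0$ satisfy
\begin{equation}\label{eq:cyclic}
a^2b+b^2d+d^2a\le\tfrac4{27}(a+b+d)^3.
\end{equation}
Indeed, by cyclic symmetry we may assume that $b$ lies between $a$ and $d$. Then $b(a+d)^2$ exceeds the left hand side by $abd+d(b-a)(d-b)\ge0$, and $b(a+d)^2\le\frac4{27}(a+b+d)^3$ by the AM--GM inequality.

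Sum the inequality in Lemma~\ref{lem:degrees} over all $xy\in S_4$. A vertex $x$ lies in at most $\gamma_j(x)n$ pairs of colour $j$ in $S_4$. So
\begin{equation}\label{eq:sum}
\frac{|S_4|}9<n\sum_{x\in V}\sum_{j\in\mathbb Z_3}\gamma_j(x)\gamma_{j-2}(x)^2
\overset{\eqref{eq:cyclic}}{\le}\frac{4n}{27}\sum_{x\in V}\gamma(x)^3
=\frac4{27}\sum_{xy\in S_6}\big(\gamma(x)^2+\gamma(y)^2\big).
\end{equation}

Let $\Delta:=\max_x\gamma(x)$. As $S_6$ is triangle-free, it has an independent set of size $\Delta n$. Every pair of $S_6$ meets the complement of this set, so $s(6)\le2\Delta(1-\Delta)$. Now consider any $xy\in S_6$ with $\gamma(x)\ge\gamma(y)$. We have $\gamma(x)+\gamma(y)\le1$. If $\gamma(x)\le1/2$ then $\gamma(x)^2+\gamma(y)^2\le1/2$. Otherwise $1/2<\gamma(x)\le\Delta$ and $\gamma(x)^2+\gamma(y)^2\le\gamma(x)^2+(1-\gamma(x))^2$. In both cases
\[
\gamma(x)^2+\gamma(y)^2\le\Delta^2+(1-\Delta)^2=1-2\Delta(1-\Delta)\le1-s(6).
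\]
Together with~\eqref{eq:sum} this gives $s(4)<\frac43s(6)(1-s(6))\le1/3$. But $s(4)>1/3$ by~\eqref{eq:ninth}, a contradiction.
\end{proof}

\begin{lem}\label{lem:four}
$q\ne4$.
\end{lem}

\begin{proof}
Suppose that $q=4$. Since $s(7)\le1/2$, it follows from~\eqref{eq:ninth} that
\begin{equation}\label{eq:sixth}
s_j(7)<1/2-3/9=1/6\quad\text{for every colour } j.
\end{equation}
Also $s(4)>4/9$. By the Cauchy--Schwarz inequality, the degree sum of the two ends of a pair of $S_4$ is at least $s(4)\cdot2n$ on average. So we can choose $xy\in S_4$ with $\gamma(x)+\gamma(y)>8/9$. Let $i:=c(xy)$.

As $S_6$ is triangle-free, $\Gamma(x)$ and $\Gamma(y)$ are disjoint independent sets in $S_6$. Put
\[
R:=V\setminus(\Gamma(x)\cup\Gamma(y)),\qquad B:=\Gamma_{i-2}(x)\cup\Gamma_{i-2}(y),\qquad b:=|B|/n.
\]
Then $|R|<n/9$. Moreover, $b=\gamma_{i-2}(x)+\gamma_{i-2}(y)>1/3$ by Lemma~\ref{lem:degrees}.

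\begin{cl}
Every pair $uv\in S_6$ with $u\in B$ and $v\notin R$ has colour $i-2$.
\end{cl}

Suppose that $c(uv)\ne i-2$. By symmetry we may assume that $u\in\Gamma_{i-2}(x)$. Then $u\ne y$ and $v\ne x$. Since $\Gamma(x)$ is independent, we have $v\in\Gamma(y)$. So $xuvy$ is a $4$-cycle in $S_6$. Let $K$ be its vertex set. The colour of $xu$ differs from the colours of both $xy$ and $uv$. Hence no neighbourhood $N(P)$ contains $\{y,x,u\}$ or $\{x,u,v\}$. It follows that $|N(P)\cap K|\le3$ for every pair $P$, and that equality is possible only if $vy\subseteq N(P)$. In that case $P$ is a pair of colour $c(vy)-1$ in $S_7$. The inequality~\eqref{eq:double} holds for any non-empty set $K$, so by~\eqref{eq:sixth} we get $20/9<2+1/6$. This is false, and the claim is proved.

Let $F$ consist of the pairs of $S_6$ whose colour is not $i-2$. By~\eqref{eq:ninth} we have $\|F\|>1/3$. By the claim, each pair of $F$ either avoids $B$ or joins $B$ to $R$. Applying Mantel's theorem to the pairs which avoid $B$, we find that
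\[
\|F\|\le\frac{(1-b)^2}2+\frac{2b}9.
\]
The right hand side is convex in $b$. It equals $8/27$ at $b=1/3$ and $2/9$ at $b=1$. So $\|F\|<1/3$, a contradiction.
\end{proof}

Lemmas~\ref{lem:free}, \ref{lem:three} and~\ref{lem:four} leave no possible value for $q$. So $(*)$ cannot hold, and we have proved the following.

\begin{lem}\label{lem:summary}
Let $\ell\ge10^5$ be even and let $H$ be a $3$-graph on $n\ge1$ vertices. If every vertex lies in more than $5n^2/18$ edges, then the pair digraph of $H$ has a closed walk of length~$\ell$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be a $3$-graph on $n$ vertices whose pair digraph has no closed walk of length $\ell$. Every subgraph of $H$ has the same property. So by Lemma~\ref{lem:summary} we can delete the vertices of $H$ one at a time, losing at most $5m^2/18$ edges at the step when $m$ vertices remain. Thus the number of edges of $H$ is at most
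\[
\sum_{m=1}^n\frac{5m^2}{18}=\left(\frac59+o(1)\right)\binom n3.
\]
Lemma~\ref{lem:blowup} now gives $\pi(Z_\ell)\le5/9$. If $3$ does not divide $\ell$, then equality follows from Proposition~\ref{prop:lower} below.
\end{proof}

It remains to check the lower bound, for which we claim no novelty.

\begin{prop}\label{prop:lower}
The $3$-graph $T_n$ has $(5/9+o(1))\binom n3$ edges, and it contains no $Z_\ell$ unless $3$ divides~$\ell$.
\end{prop}

\begin{proof}
The number of edges is $(1/27+1/18+o(1))n^3=(5/9+o(1))\binom n3$. A copy of $Z_\ell$ gives a closed walk of length $\ell$ in the pair digraph of $T_n$.

A pair inside $V_i$ has neighbourhood $V_{i+1}$. So if one pair of a closed walk lies inside a class, then all of them do, and the index of the class increases by $1$ at each step. Otherwise every pair of the walk meets two classes. The neighbourhood of a pair meeting $V_i$ and $V_{i+1}$ is contained in $V_{i-1}\cup V_i$, so now both indices decrease by $1$ at each step. In either case the length of the walk is a multiple of~$3$.
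\end{proof}

\end{document}
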